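\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\ebox}{\fbox{}\smallskip}
\newcommand{\D}{\mathscr{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\No}{N^{\circ}}

\begin{document}

\title[Return of geodesics in pseudo-Riemannian metrics]{On the return of geodesics to the degeneracy curve of a pseudo-Riemannian metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Remizov asked whether a geodesic outgoing from the degeneracy curve of a two-dimensional signature changing metric returns to this curve, and gave the answer for metrics with a one-parameter group of symmetries. We treat metrics without symmetries. For an arbitrary smooth metric, almost every such geodesic returns, or winds onto a closed isotropic geodesic, or leaves the domain where all parabolic points are transverse. For an open dense set of metrics on any closed surface, almost all geodesics return if and only if there is no closed isotropic geodesic. On every closed surface in Minkowski space, almost all geodesics return. Examples show that the words ``almost all'' cannot be omitted.
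\end{abstract}

\maketitle

\section*{Introduction}

Let $Q$ be a connected surface and let $g$ be a smooth ($C^\infty$) quadratic form on $TQ$ whose signature is allowed to vary. We call $g$ a pseudo-Riemannian metric. Its discriminant $\Delta$ vanishes on the set $\D$ of {\it parabolic} points, which we assume to be nonempty. A parabolic point $q_0$ is {\it transverse} if $d\Delta(q_0)\neq0$ and the kernel of $g$ at $q_0$ is transversal to $\D$. Such a point emits geodesics $\gamma_\alpha^+$ into the Lorentzian domain and geodesics $\gamma_\alpha^-$ into the definite one. They are indexed by $\alpha\in\bR$ and are all tangent to the kernel. At most two other geodesics pass through $q_0$; see \cite{R09,R15}, and \cite{KK} for earlier work on geodesics at transverse points.

In \cite[Section 2.1]{R15}, Remizov asked whether $\gamma_\alpha^\pm$ returns to $\D$, and doubted that a complete answer is possible for arbitrary metrics. His main result \cite[Theorem 3.1]{R15} settles the question for the metrics
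\begin{equation}
ds^2=a(y)\,dx^2+2b(y)\,dxdy+c(y)\,dy^2,\qquad a\neq0.
\label{sym}
\end{equation}
Here a geodesic returns, or tends to a non-isotropic geodesic $y=\mathrm{const}$, or leaves the strip under consideration. Genin, Khesin and Tabachnikov \cite{GKT} described the geodesics on an ellipsoid in Minkowski space. Both works rely on a first integral. The later papers \cite{RT,PR} are devoted to local singularities, and we know of no answer to the question for non-integrable metrics.

We prove the following. ``Almost all'' always refers to Lebesgue measure in the variables $(q_0,\alpha)$.

\begin{itemize}
\item For {\it every} smooth metric, almost all geodesics obey a triple choice like that of \cite{R15}. The limiting geodesic in the second case is now closed and isotropic (Theorem~\ref{main}).
\item For an open dense set of metrics on any closed surface, orientable or not, almost all geodesics return if and only if there is no closed isotropic geodesic (Theorems~\ref{crit} and~\ref{gen}). Non-transverse parabolic points are allowed.
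\item On every closed surface in Minkowski space, almost all geodesics return. No genericity is needed (Theorem~\ref{mink}).
\item The triple choice does not extend to all geodesics. At a given point, the non-returning values of $\alpha\in[0,1]$ can form any compact set, and a non-returning geodesic need not tend to a closed one (Theorem~\ref{sharp}). In a convex Lorentzian belt, on the other hand, every parabolic point emits a geodesic that winds onto a closed one (Theorem~\ref{belt}).
\end{itemize}

Several tools are classical: Poincar\'e's change of time, the Schwarzschild--Hopf argument that capture has measure zero, the distortion estimate of Denjoy and Schwartz \cite{Sch}, and Peixoto's rotation argument \cite{Pei}. Davydov \cite{Dav} proved a structural stability theorem for control systems on orientable surfaces which is close in spirit to Theorem~\ref{gen}. For nondegenerate metrics on the torus, closed isotropic geodesics were related to incompleteness by Carri\`ere and Rozoy \cite{CR}, and to the existence of other closed geodesics by Suhr \cite{Suhr}.

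In Section~\ref{phase} we construct a phase space with compact fibres on which the geodesic flow extends over $\D$. Section~\ref{local} describes this flow over parabolic points. Section~\ref{global} contains the theorems and examples.

\section{Geodesics and their phase space}\label{phase}

By a {\it geodesic} we mean a maximal oriented geodesic of the nondegenerate metric on $Q\setminus\D$, with a natural (affine) parameter $t$. The energy $E=g(\dot\gamma,\dot\gamma)$ is constant, and $\gamma$ is {\it isotropic} if $E=0$. A geodesic is {\it closed} if it is closed as a smooth unparametrized curve.

\begin{defin}
A geodesic returns if it tends to a point of $\D$ in finite time $t$.
\end{defin}

Fix a Riemannian metric $g_0$ with norm $|\cdot|$, and put $\Delta=\det g/\det g_0$. The form $\Delta g^{-1}$ is smooth on the whole of $T^*Q$, and hence so is the Hamiltonian
$$
K_E(q,p)=\tfrac12\Delta\,\bigl(g^{-1}(p,p)-E\bigr).
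$$
Over $Q\setminus\D$, its trajectories on the level $K_E=0$ are the geodesics of energy $E$. If $\tau$ is the Hamiltonian time, then
\begin{equation}
p=\operatorname{sgn}\Delta\cdot g(\dot\gamma,\cdot),\qquad dt=|\Delta|\,d\tau.
\label{time}
\end{equation}

Let $Q'\subset Q$ be the open set where $\Delta$ and $d\Delta$ do not both vanish. Put
$$
P=\{(q,p,E):\ q\in Q',\ K_E(q,p)=0,\ (p,E)\neq0\}/\sim,
$$
where $(q,p,E)\sim(q,kp,k^2E)$ for $k>0$. The projection $P\to Q'$ is proper. Over $Q\setminus\D$ it is the circle bundle of oriented tangent directions. The Hamiltonian field divided by $(|p|^4+E^2)^{1/4}$ descends to a field $V$ on $P$, which is the restriction of a smooth field on the ambient sphere bundle. The involution $\iota\colon p\mapsto-p$ reverses $V$.

The space $P$ is the union of three invariant sets: $N=\{E=0\}$ and $P_\pm=\{\pm E>0\}$. We identify $P_\pm$ with the level $K_{\pm1}=0$. Its regular part carries the Liouville measure $\mu=|dq\,dp/dK_{\pm1}|$, which is preserved by the flow in the time $\tau$.

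Let $L$ be the Lorentzian domain $\Delta<0$, and let $\No$ be the part of $N$ over $L$. It is a four-sheeted covering of $L$, on which $V\neq0$. No component of $\No$ is compact, because $Q$ is connected and $\D\neq\emptyset$.

We identify a geodesic $\gamma$ with its lift to $P$, and denote by $\omega(\gamma)\subset P$ the limit set at its forward end. We say that $\gamma$ {\it winds onto} a closed geodesic $C\neq\gamma$ if $\omega(\gamma)=C$.

\section{Local properties of the geodesic flow}\label{local}

The local phase portraits at generic parabolic points are known \cite{R09,RT}. Here we derive the facts that we need in terms of $P$.

Near a point of $\D\cap Q'$, choose coordinates along a non-isotropic line field and its orthogonal complement. Replacing $g$ by $-g$ if necessary, we get
$$
ds^2=a\,dx^2+c\,dy^2,\qquad a>0,\qquad \D=\{c=0\},\qquad dc\neq0.
$$
A parabolic point is transverse if and only if $c_y\neq0$. At such a point we take the first line field tangent to $\D$, so that $\D=\{y=0\}$. Write $p=\xi\,dx+\eta\,dy$ and $W=\xi^2/a-E$. Up to a smooth positive factor, $K_E=\frac12(\eta^2+cW)$, and Hamilton's equations read
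\begin{equation}
x'=c\xi/a,\quad y'=\eta,\quad \xi'=-\tfrac12(cW)_x,\quad \eta'=-\tfrac12(cW)_y.
\label{ham}
\end{equation}
Over $\D$ we have $\eta=0$. The points where $c=\eta=W=0$ will be called {\it glancing}. At these points $\xi\neq0$ and $E\neq0$.

\subsection{Transverse points}

Let $S\subset P$ be the set of non-glancing points over the transverse parabolic points. It contains all points of $N$ over them.

\begin{lemma}\label{section}
The set $S$ is a smooth surface in the regular part of $P$, transversal to $V$. The remaining points of $P$ over $\D$ form an invariant set. The measure $\mu$ is finite on compact subsets of $P_\pm$.
\end{lemma}

{\bf Proof}.
Where $W\neq0$, the space $P$ is the smooth hypersurface $c=-\eta^2/W$. In it $S$ is given by $\eta=0$, and $\eta'=-\frac12c_yW\neq0$ on $S$. Glancing points are zeros of \eqref{ham}. Over a non-transverse point we have $x'=y'=\eta'=0$, so its fibre is invariant.

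The last statement needs proof only near a glancing point. There $c,W,\eta$ are part of a coordinate system on $T^*Q$. The measure induced on the cone $\eta^2+cW=0$ is a bounded multiple of $|cW|^{-1/2}\,dc\,dW$, which is locally finite.
\hfill\ebox

The trajectory through a point of $S$ over the origin has the form
$$
x=-\frac{c_y^2W\xi}{12a}\,\tau^3+O(\tau^4),\qquad y=-\frac{c_yW}{4}\,\tau^2+O(\tau^3).
$$
These are the semicubic parabolas of \cite[Theorem 2.2]{R15}. Normalize $W=\pm1$. Then the half $\tau>0$ is the geodesic $\gamma_\alpha^\pm$, with $\alpha$ proportional to $\xi$. Thus $S$ parametrizes the geodesics $\gamma_\alpha^\pm$ of all transverse points. We call them {\it outgoing}.

Lemma~\ref{section} gives an alternative for every geodesic $\gamma$. Either $\gamma$ {\it ends on} $S$, and then it returns. Or $\gamma$ is a forward maximal trajectory of $V$, and then $\omega(\gamma)$ is invariant and disjoint from $S$. Ending on $S$ is an open condition.

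Call a transverse point {\it convex} if $a_yc_y<0$. In the language of \cite{R15}, the isotropic direction is then the only admissible one. The next lemma is used only in Theorem~\ref{belt}.

\begin{lemma}\label{convex}
Let $\zeta$ be a glancing point over a convex point, and let $O$ be a neighborhood of $\zeta$. Every nonconstant trajectory in $P$ that starts sufficiently close to $\zeta$ meets $S$ at a positive time before leaving $O$.
\end{lemma}

{\bf Proof}.
Take $E=1$ and use the coordinates $(x,y,\eta,W)$. The field \eqref{ham} vanishes on the $x$-axis. Its linear part in the other variables is
$$
y'=\eta,\qquad \eta'=\tfrac12k(W-ly),\qquad W'=-l\eta,
$$
where $k=-c_y$, $l=a_y/a$ and $kl>0$. This system has the integral $I=W+ly$. Its nonzero solutions on the cone $\eta^2=kyW$ run along the ellipses $\eta^2=ky(I-ly)$, $I\neq0$, with period $2\pi/\sqrt{kl}$. So in each period $\eta$ has a simple zero at which $W=I\neq0$.

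For a true trajectory, divide $(y,\eta,W)$ by its initial norm. If the initial point is close to $\zeta$, the result is $C^1$-close to one of these solutions during two periods. Hence the simple zero persists, and it gives a point of $S$.
\hfill\ebox

\subsection{Tangency points}

A non-transverse point of $\D\cap Q'$ is a {\it simple tangency} if the kernel of $g$ has first order contact with $\D$, that is, $c_{yy}\neq0$.

\begin{lemma}\label{fold}
The two points of $N$ over a simple tangency are hyperbolic singular points of $V$ in $P$. If such a point is a saddle of $V|_N$, then each of its four invariant half-branches in $N$ borders a sector in which all nearby trajectories meet $S$.
\end{lemma}

{\bf Proof}.
By symmetry assume $\xi>0$. Put $e=c/a$, $s=\eta/\xi$, $w=E/\xi^2$, and divide \eqref{ham} by $\xi$. We obtain
$$
y'=s,\qquad s'=-\tfrac12(e_y-c_yw)+\tfrac12s(e_x-c_xw),\qquad w'=w(e_x-c_xw).
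$$
At the origin $e=e_y=c_y=0$ and $e_x\neq0$. So the equation $s^2+e-cw=0$ of $P$ defines $x$ as a function of $(y,s,w)$ vanishing to second order. The linear part is
$$
y'=s,\qquad s'=-\tfrac12e_{yy}y+\tfrac12e_xs,\qquad w'=e_xw.
$$
It is hyperbolic, since $e_xe_{yy}\neq0$. On the surface $N=\{w=0\}$, the curve $s=0$ consists of the singular point and points of $S$. Its tangent $\pa_y$ is not an eigenvector. At a saddle it therefore passes through two opposite sectors.
\hfill\ebox

\section{Metrics without symmetries}\label{global}

\subsection{Closed isotropic geodesics}

Closed isotropic geodesics are the closed trajectories of $V$ in $\No$. We call them {\it cycles}. Schwartz's theorem \cite{Sch} states that a compact minimal set of a $C^2$ flow on a connected surface is a singular point, a closed trajectory, or the whole surface. Also, a limit set of a surface flow that contains a closed trajectory coincides with it. This gives:
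\begin{itemize}
\item[$(*)$] A trajectory whose forward half is relatively compact in $\No$ is a cycle or winds onto a cycle.
\end{itemize}

Over $L$, consider the function $w=E/|p|^2$ and the 1-form $\lambda=p\,dq/|p|$ on $P$. The surface $\No$ is the regular level $w=0$, and the kernel of $\lambda|_{\No}$ is spanned by $V$. Given a cycle $C$, take a small disc in $P$ transversal to it. Let $J$ be the arc in which this disc meets $\No$. Choose coordinates $(u,w)$ on the disc such that $u=0$ on $C$ and $\lambda|_J=du$.

\begin{lemma}\label{trap}
Suppose that the trajectory of $\zeta\in\No$ stays in $\No$ and winds onto a cycle $C$. Then all trajectories starting in some neighborhood of $\zeta$ in $P$ stay over $L$ and wind onto $C$.
\end{lemma}

{\bf Proof}.
The Poincar\'e map of $C$ has the form
$$
(u,w)\mapsto\bigl(f(u)+O(w),\ m(u)w+O(w^2)\bigr),\qquad m>0.
$$
On $P_+$ we have $p\,dq=w^{-1/2}\lambda$. Hence for $w>0$ this map preserves the form
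$$
d(w^{-1/2}\lambda)=\tfrac12w^{-3/2}(1+O(w))\,du\wedge dw.
$$
Letting $w\to0$, we find $f'=\sqrt m$.

The trajectory of $\zeta$ meets $J$ at points $u_n=f^n(u_0)$, which tend to $0$ strictly monotonically. Put $D_n=(f^n)'(u_0)$. The open intervals between $u_n$ and $u_{n+1}$ are disjoint, and $\ln f'$ is Lipschitz. So the oscillation of $\ln(f^n)'$ between $u_0$ and $u_1$ is bounded uniformly in $n$. It follows that $D_n\le\mathrm{const}\,|u_{n+1}-u_n|$, and $\sum D_n<\infty$.

Let $(\tilde u_n,w_n)$ be another orbit of the Poincar\'e map, and put
$$
A_n=|\tilde u_n-u_n|/D_n,\qquad B_n=|w_n|/D_n^2.
$$
Fix $\delta\in(0,1)$ so small that $A_n+B_n\le\delta$ places $(\tilde u_n,w_n)$ in a fixed compact part of the domain of the map. While this inequality holds, Taylor's formula and the identity $m=(f')^2$ give
$$
A_{n+1}\le A_n+MD_n(A_n^2+B_n),\qquad
B_{n+1}\le B_n(1+MD_nA_n+MD_n^2B_n)
$$
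with a constant $M$. Hence $A_{n+1}+B_{n+1}\le(A_n+B_n)(1+M'D_n)$ with another constant $M'$. The product $\prod(1+M'D_n)$ converges. So if $A_0+B_0$ is small enough, then $A_n+B_n\le\delta$ for all $n$, and $(\tilde u_n,w_n)\to0$. Every trajectory starting near $\zeta$ meets the disc near $(u_0,0)$.
\hfill\ebox

Note that $C$ is not assumed to be hyperbolic or isolated.

\begin{lemma}\label{limit}
If $\omega(\gamma)$ is a nonempty compact subset of $\No$, then it is a single cycle.
\end{lemma}

{\bf Proof}.
For isotropic $\gamma$ this is $(*)$, so let $E\neq0$. The set $\Lambda=\omega(\gamma)$ is connected and invariant. A non-closed trajectory in $\Lambda$ would wind onto a cycle $C$ by $(*)$, and Lemma~\ref{trap} would give $\Lambda=C$, which is absurd. So $\Lambda$ is a union of cycles.

Since $\No$ has no compact component, some cycle $C\subset\Lambda$ lies on the boundary of $\Lambda$ in $\No$. Suppose that $\Lambda\neq C$. Take the arc $J$ so short that the cycles through fixed points of $f$ do not exhaust $\Lambda$. As $f$ is increasing, all points of $J\cap\Lambda$ near $0$ are fixed. If $u_1,u_2\in J\setminus\Lambda$, then the cycles of $\Lambda$ passing between $u_1$ and $u_2$ form an open and closed proper subset of $\Lambda$, so there are none. Thus $J\setminus\Lambda$ is an interval with an endpoint at $0$. After shortening $J$, the set $J\cap\Lambda$ is one half of $J$.

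Take a cycle $C'\neq C$ through an interior point of this half. On the other side of $C$, take a closed curve $C''$ parallel to $C$ and disjoint from $\Lambda$. These curves bound an annulus in $\No$. The set $\Lambda$ has points both inside this annulus and outside its closure.

Replace the direction of $\gamma$ by the nearest isotropic direction. This lifts the tail of the curve $\gamma\subset L$ to a curve $\hat\gamma$ in $\No$, again with limit set $\Lambda$. Eventually $\hat\gamma$ avoids $C''$, so it must cross $C'$ in both directions. However, the kernel of an isotropic covector is an isotropic line, and $\dot\gamma$ is not isotropic. Hence $\lambda$ has constant sign on the velocity of $\hat\gamma$. Since $\lambda$ coorients $C'$, this is a contradiction.
\hfill\ebox

\subsection{The main theorem}

\begin{lemma}\label{hopf}
If $B\subset P_\pm$ and $\mu(B)<\infty$, then almost every outgoing geodesic spends a finite time $\tau$ in $B$. Consequently, almost every outgoing geodesic $\gamma$ ends on $S$ or satisfies $\omega(\gamma)\subset N$.
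\end{lemma}

{\bf Proof}.
For $\zeta\in S\cap P_\pm$, let $T(\zeta)\le\infty$ be the duration of its geodesic in the time $\tau$. The flow maps the set $\{(\zeta,\tau):0<\tau<T(\zeta)\}$ injectively into $P_\pm$. By invariance and transversality, the pull-back of $\mu$ is $\nu\times d\tau$, where $\nu$ has a smooth positive density on $S\cap P_\pm$. So the integral with respect to $\nu$ of the time spent in $B$ is at most $\mu(B)$.

By Lemma~\ref{section}, this applies to each set of a compact exhaustion of $P_\pm$. A geodesic that does not end on $S$ and has a limit point in $P_\pm$ spends infinite time in a compact neighborhood of that point. Such geodesics therefore have measure zero.
\hfill\ebox

Let $\Omega\subset Q'$ be the open set obtained from $Q$ by deleting all non-transverse parabolic points.

\begin{theorem}\label{main}
Let $g$ be an arbitrary smooth metric on $Q$. For almost every outgoing geodesic $\gamma$, and for every isotropic one, exactly one of the following holds.

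1. The geodesic $\gamma$ returns to a transverse parabolic point, with the isotropic tangential direction.

2. The geodesic $\gamma$ winds onto a closed isotropic geodesic.

3. The geodesic $\gamma$ is not contained in any compact subset of $\Omega$.

\noindent If case 2 holds for an isotropic outgoing geodesic, then it holds for all sufficiently close outgoing geodesics.
\end{theorem}

{\bf Proof}.
The cases exclude each other. By Lemma~\ref{hopf}, we may assume that $\gamma$ ends on $S$ or $\omega(\gamma)\subset N$. For isotropic $\gamma$ this is automatic. Suppose that cases 1 and 3 fail. Since $P\to Q'$ is proper, $\omega(\gamma)$ is a nonempty compact subset of $N$ lying over $\Omega$. It does not meet $S$, so it is contained in $\No$. Lemma~\ref{limit} gives case 2. The last statement follows from Lemma~\ref{trap}.
\hfill\ebox

On a closed surface, case 3 means that $\gamma$ accumulates at a non-transverse parabolic point. So for any metric without cycles on a closed surface, almost every outgoing geodesic comes back arbitrarily close to $\D$. We now show that generically it does return.

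\subsection{Generic metrics on closed surfaces}

Let $Q$ be closed. Call $g$ {\it regular} if $Q'=Q$ and all non-transverse parabolic points are simple tangencies. The excluded conditions have codimension three in jets. So regular metrics are open and dense in the $C^\infty$ topology, by Thom's transversality theorem.

For a regular metric $P$ is compact. By Lemma~\ref{fold}, the surface $N$ consists of $\No$, of $N\cap S$, and of finitely many sinks, sources and saddles. A {\it separatrix} is an isotropic geodesic whose backward end tends to a saddle.

\begin{defin}
A separatrix is good if it ends on $S$, tends to a sink, or winds onto a cycle. Otherwise it is bad. A regular metric is tame if all its separatrices are good.
\end{defin}

In particular, a metric is tame if all its parabolic points are transverse.

\begin{lemma}\label{sep}
Let $g$ be regular, and let $\gamma$ be a geodesic that does not end on $S$, with $\omega(\gamma)\subset N$. Then $\omega(\gamma)$ is a singular point, or a cycle, or contains $\ell$ and $\iota\ell'$ for some separatrices $\ell,\ell'$, where $\ell$ is bad. If $\gamma$ is isotropic, then $\ell'$ is also bad.
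\end{lemma}

{\bf Proof}.
Suppose that $\omega(\gamma)$ is neither a singular point nor a cycle. It misses $S$, so by Lemma~\ref{limit} it contains a singular point. By the Hartman--Grobman theorem, a limit set that properly contains a hyperbolic point contains other points of both its stable and its unstable manifold. Here these points lie in $N$. Hence all singular points in $\omega(\gamma)$ are saddles, and $\omega(\gamma)$ contains some $\ell$ and $\iota\ell'$.

Neither $\ell$ nor $\ell'$ ends on $S$ or tends to a sink, since $\omega(\gamma)$ contains no point of $S$, no sink and no source. By Lemma~\ref{trap}, $\ell$ does not wind onto a cycle. If $\gamma$ is isotropic, then $\omega(\gamma)$ contains no cycle at all, so the same is true of $\ell'$.
\hfill\ebox

\begin{theorem}\label{crit}
For a tame metric on a closed surface, almost every outgoing geodesic returns or winds onto a closed isotropic geodesic. For each component $U$ of $Q\setminus\D$, the following are equivalent.

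1. Almost every geodesic outgoing into $U$ returns.

2. The returning geodesics are dense among those outgoing into $U$.

3. The domain $U$ contains no closed isotropic geodesic.
\end{theorem}

{\bf Proof}.
By Lemmas~\ref{hopf} and~\ref{sep}, almost every outgoing geodesic has $E\neq0$ and ends on $S$, winds onto a cycle, or tends to a singular point in $N$. In the last case $|p|\to\infty$, and by hyperbolicity $\Delta$ decays exponentially in the time of the field $V$. So the time $t$ is finite by \eqref{time}, and the geodesic returns. This proves the first statement and $3\Rightarrow1$. The implication $1\Rightarrow2$ is trivial.

Let $U$ contain a cycle. By Lemma~\ref{trap}, to disprove 2 it suffices to find an isotropic geodesic outgoing into $U$ that winds onto a cycle. If a separatrix in $U$ winds onto a cycle, then so do the neighboring trajectories in $N$. By Lemma~\ref{fold}, those on one side start on $S$, and we are done. Assume that there is no such separatrix.

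Let $Y$ be the set of points of $\No$ over $U$ whose forward or backward half-trajectory is relatively compact in $\No$. It is nonempty. It is open near non-closed trajectories by $(*)$ and Lemma~\ref{trap}. It is open near cycles because $f$ is increasing.

The complement of $Y$ is open too. Indeed, by Lemma~\ref{sep} the forward half-trajectory of a point outside $Y$ ends on $S$, at a sink, or at a saddle. The same is then true for all nearby points: a trajectory that passes by a saddle follows a separatrix, and this ends on $S$ or at a sink. Backward half-trajectories are treated by means of $\iota$.

Thus $Y$ contains a component of $\No$, which covers $U$. In particular, $Y$ has points arbitrarily close to a point of $N\cap S$. One half-trajectory of such a point meets $S$, so the other one winds onto a cycle. Applying $\iota$ if necessary, we get the required geodesic.
\hfill\ebox

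\begin{theorem}\label{gen}
On every closed surface, the tame metrics contain an open dense subset of the space of smooth metrics.
\end{theorem}

{\bf Proof}.
Let $\hat L=\No/\iota$ be the double covering of $L$ formed by the isotropic lines. It carries a tautological line field. Any small compactly supported perturbation of this field comes from a small perturbation of $g$, because a Lorentzian form is determined up to sign by its two isotropic lines and its discriminant. Orient $\No$ by the frames $(V,v)$ with $\lambda(v)>0$. Since $\iota$ reverses both $V$ and $\lambda$, this orients $\hat L$, {\it even if $Q$ is not orientable}.

Let $\mathscr U$ be a nonempty open set of regular metrics, so small that the finitely many separatrices can be followed throughout $\mathscr U$. We must find a nonempty open subset of tame metrics.

{\bf Step 1}. {\it If a separatrix $\ell$ is good or tends to a saddle for some metric in $\mathscr U$, then it is good on a nonempty open subset of $\mathscr U$.}

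This is clear if $\ell$ ends on $S$ or tends to a sink. For the other cases, note that $\iota$ maps no trajectory in $\No$ to itself, since it reverses time and has no fixed points. So trajectories project injectively to $\hat L$.

If $\ell$ tends to a saddle, push it slightly, inside a small flow box in $\hat L$, towards the sector given by Lemma~\ref{fold}. It then ends on $S$. If $\ell$ winds onto a cycle $C$, say from the side $u>0$, choose $u_0>0$ with $f(u_0)<u_0$. A small push in a flow box on $C$ makes $f(0)>0$. Now $f$ maps $[0,u_0]$ into its interior, and $\ell$ still meets $(0,u_0)$. These conditions are open, and by $(*)$ they imply that $\ell$ is good.

After shrinking $\mathscr U$ finitely many times, each separatrix is either good throughout $\mathscr U$ or bad throughout $\mathscr U$, and none ever tends to a saddle. Suppose that a bad separatrix exists, and fix $g\in\mathscr U$.

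{\bf Step 2}. By Lemma~\ref{sep}, the limit set of each bad separatrix contains a bad separatrix. The relation $\ell'\subset\omega(\ell)$ is transitive on a finite set. So this limit set contains a {\it recurrent} separatrix, that is, one with $\ell'\subset\omega(\ell')$.

Every non-closed recurrent trajectory meets a closed transversal, which is built in a neighborhood of a compact arc of it \cite[Chapter 4]{PM}. Choose one for each recurrent separatrix, project these curves to $\hat L$, and put them in general position. At each double point, reconnect the branches in the way that keeps them transversal to the line field. We get a compact embedded transversal curve $\Sigma\subset\hat L$, possibly disconnected. It meets all recurrent separatrices, and hence all bad ones.

Take a collar $\Sigma\times[0,1]$ with coordinates $(\theta,r)$ such that $\pa_r$ spans the line field and $(\pa_r,\pa_\theta)$ is positive. Each component of the collar has two lifts to $\No$, which are crossed in opposite directions. Let $\tilde\Sigma$ be the union of the exit circles of all lifts, oriented by $\lambda$, with the length element $|d\theta|$. The first return map $R$ of $\tilde\Sigma$ along isotropic geodesics is defined on an open set and preserves orientation. By Lemma~\ref{sep}, a geodesic leaving $\tilde\Sigma$ outside the domain of $R$ ends on $S$, tends to a singular point, or winds onto a cycle.

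{\bf Step 3}. In the collar, replace $\pa_r$ by $\pa_r+\eps\beta(r)\pa_\theta$, where $\beta$ is a bump function with integral $1$. For $|\eps|\le\eps_0$ this gives metrics $g_\eps\in\mathscr U$. Trajectories crossing the collar with increasing $r$ are shifted in $\theta$ by $\eps$, and the others by $-\eps$. In both cases the shift equals $+\eps$ in the orientation of $\tilde\Sigma$. So the new return map is $R+\eps$.

Let $\ell$ be a bad separatrix. For every $g_\eps$ it is bad and does not tend to a saddle. Hence its successive intersections $\zeta_n(\eps)$ with $\tilde\Sigma$ all lie in the domain of $R$. We have
$$
\zeta_1(\eps)=\zeta_1(0)+\eps,\qquad \zeta_{n+1}(\eps)=R(\zeta_n(\eps))+\eps,
$$
and therefore $d\zeta_n/d\eps\ge1$ for all $n$.

For $\eps=0$, the set $\omega(\ell)$ contains $\iota\ell'$ with $\ell'$ bad. The trajectory $\iota\ell'$ meets $\tilde\Sigma$ and tends to a saddle. Its last point $\zeta_*$ on $\tilde\Sigma$ is outside the domain of $R$. But some $\zeta_n(0)$ is within distance $\eps_0$ of $\zeta_*$, so $\zeta_n(\eps)=\zeta_*$ for some $|\eps|\le\eps_0$. This contradiction shows that all metrics in $\mathscr U$ are tame.
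\hfill\ebox

{\bf Example 3.1.}
On the torus $(\bR/2\pi\mathbb Z)^2$ consider
$$
ds^2=dx^2-\sin y\,(dy-k\,dx)^2.
$$
All parabolic points are transverse. A cycle must have a horizontal tangent, so the cycles are exactly the circles $k^2\sin y=1$. Thus almost all outgoing geodesics return if and only if $|k|<1$. In \cite{R15}, cycles are excluded by the assumption $a\neq0$ in \eqref{sym}.

Now take $k=1$, and multiply this metric $g$ by a smooth function $\phi\ge0$ whose only zero $q_*$ lies on the circle $y=\pi/2$. The new metric has no cycles. Its geodesics in $0<y<\pi$ are trajectories on the zero level of the Hamiltonian $g^{-1}(p,p)-E\phi$. This system is regular near $w=0$, and the proof of Lemma~\ref{trap} applies to it unchanged. Hence an open set of outgoing trajectories still winds onto $y=\pi/2$. Those passing through $q_*$ have measure zero, and the others are geodesics that do not return. So Theorem~\ref{crit} is false without some hypothesis on the metric.
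\hfill\ebox

\subsection{Surfaces in Minkowski space}

For induced metrics no hypothesis is needed, and $\D$ may be arbitrarily singular.

\begin{theorem}\label{mink}
On every smooth closed surface immersed in three-dimensional Minkowski space, almost every outgoing geodesic returns.
\end{theorem}

{\bf Proof}.
Let the ambient metric be $dr_1^2+dr_2^2-dr_3^2$. Take for $g_0$ the induced Euclidean metric, and put $z=\sqrt2\,r_3$. Then $g=g_0-dz^2$. Along a geodesic with $E=\pm1$ we have $|\dot\gamma|^2=E+\dot z^2$.

Let $B\subset P_\pm$ be the set of points over $Q\setminus\D$ with $|\dot z|\le1$. Write $\mu$ in terms of the velocity $v=\dot\gamma$. The Jacobian $|\Delta|$ of the map $v\mapsto p$ cancels the factor $\Delta$ in $K_E$, and we get
$$
d\mu=|v|^2\,dA\,d\varphi,
$$
where $dA$ is the area of $g_0$ and $\varphi$ is the polar angle of $v$. Since $|v|^2\le2$ on $B$, we have $\mu(B)<\infty$. The Christoffel symbols of $g$ are $O(1/|\Delta|)$, so $(1+|\ddot z|)\,dt\le\mathrm{const}\,d\tau$ on $B$. By Lemma~\ref{hopf}, almost every outgoing geodesic satisfies
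\begin{equation}
\int_{\{|\dot z|\le1\}}(1+|\ddot z|)\,dt<\infty.
\label{fin}
\end{equation}

Each passage of $\dot z$ between $-1$ and $1$ contributes at least $2$ to this integral. Hence eventually $\dot z>-1$, or eventually $\dot z<1$. By \eqref{fin}, the negative or the positive variation of $z$ is then finite. As $z$ is bounded, both are finite. Using \eqref{fin} once more, we get $\int(1+|\dot z|)\,dt<\infty$.

So $\gamma$ has finite duration and finite $g_0$-length, and tends to a point. This point lies in $\D$, since a geodesic that tends to a nondegenerate point in finite time can be extended \cite[Lemma 5.8]{ON}.
\hfill\ebox

\subsection{Exceptional geodesics}

We first show how complicated the null set omitted in Theorems~\ref{main} and~\ref{crit} can be.

\begin{theorem}\label{sharp}
Each of the following occurs for some metric on a closed surface that has only transverse parabolic points and no closed isotropic geodesics.

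1. For a prescribed compact set $F\subset[0,1]$, there is a parabolic point whose geodesic $\gamma^-_\alpha$, $0\le\alpha\le1$, returns if and only if $\alpha\notin F$.

2. For a prescribed $d<1$ and every parabolic point, the set of $\alpha$ such that $\gamma^-_\alpha$ neither returns nor winds onto a closed geodesic has Hausdorff dimension greater than $d$.
\end{theorem}

{\bf Proof}.
In a Riemannian metric $a(y)\,dx^2+c(y)\,dy^2$, a unit speed geodesic has the integral $h=a\dot x$, and
\begin{equation}
\frac{dx}{|dy|}=\frac{h\sqrt c}{\sqrt{a(a-h^2)}}.
\label{cl}
\end{equation}
The right-hand side has positive derivative in $h$. For the geodesics $\gamma_\alpha^-$ from $q_0$, the parameter $\alpha$ is a positive multiple of $h/\sqrt{a(q_0)-h^2}$.

1. Start with $ds^2=(2+\sin y)\,dx^2-\sin y\,dy^2$ on the torus, and let $q_0=0$. Choose a smooth function $0\le\phi<1$ on $[-1,2]$ with zero set $F$. Let $\beta_\alpha$ be the geodesic going down through $(\alpha,-1)$ with $h=1-\phi(\alpha)$. By \eqref{cl}, it winds onto the circle $y=-\pi/2$ if $\alpha\in F$. Otherwise it reaches the parabolic circle $y=-\pi$.

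Let $\eps>0$ be small and $-1\le\alpha\le2$. The geodesics $\gamma^-_\alpha$ near $y=-\eps$, and $\beta_\alpha$ near $y=-1$, are graphs $x=X(y,\alpha)$ with $X_\alpha>0$. Extend $X$ to $-1\le y\le-\eps$ so that the graphs foliate an embedded band. Near both ends of the band the foliation is geodesic. So there $ds^2=dr^2+G\,d\alpha^2$, where $r$ is defined up to a constant at each end. Extend $G>0$ and $r$ to the whole band, with $r$ having positive derivative along the downward graphs. In the resulting metric all graphs are geodesics. Patch it with the old metric by a cutoff in $\alpha$ equal to $1$ near $[0,1]$. Now $\gamma^-_\alpha$ continues as $\beta_\alpha$ for $0\le\alpha\le1$.

2. Take a hyperbolic pair of pants $\Pi$ with geodesic boundary, and let $\delta$ be the Hausdorff dimension of its limit set. The bottom of the spectrum of the complete surface with convex core $\Pi$ equals $\delta(1-\delta)$ if $\delta\ge\frac12$, and $\frac14$ otherwise \cite{Sul}. It tends to $0$ with the boundary lengths: use a test function equal to $1$ on $\Pi$ and supported in its unit neighborhood. So we may assume $\delta>d$.

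To each boundary circle attach a cylinder $0\le y\le3$ with a metric $a(y)\,dx^2+c(y)\,dy^2$. Take $a>0$, with $a=\cosh^2y$ for $y\le2$. Take $c=1$ near $y=0$, and let the only zero of $c$ be a simple zero at $y=2$. Make both functions constant near $y=3$, and double the surface.

A geodesic outgoing from a given point of $y=2$ with $|h|<1$ enters $\Pi$ at a point $x=X(h)$, at the angle $\arccos h$. Here $X'>0$ by \eqref{cl}. Lift the boundary circle to the imaginary axis of the upper half-plane, with the lift of $\Pi$ on its right. The hyperbolic geodesic with these initial data ends at the point
$$
e^{X(h)}\sqrt{(1+h)/(1-h)}.
$$
This is a diffeomorphism from $(-1,1)$ onto $(0,\infty)$. The geodesic stays in $\Pi$ if and only if its endpoint lies in the limit set. Only countably many endpoints give geodesics that wind onto closed ones. The remaining ones have dimension $\delta$.
\hfill\ebox

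Finally, we show that the first two cases of \cite[Theorem 3.1]{R15} persist without symmetry at {\it every} point of a convex belt.

\begin{theorem}\label{belt}
Let $U$ be a component of $L$ whose closure is a compact annulus bounded by convex parabolic points. For every $q_0\in\pa U$ there is a number $\alpha_*$ such that all $\gamma^+_\alpha$ with $\alpha>\alpha_*$ return to the boundary circle containing $q_0$, while $\gamma^+_{\alpha_*}$ winds onto a closed geodesic.
\end{theorem}

{\bf Proof}.
The four oriented isotropic directions are single-valued near the initial circle, and hence on $U$. Two of them point away from this circle and two towards it. So an isotropic geodesic from $q_0$ cannot come back to it. For large $\alpha$, the initial point of $\gamma^+_\alpha$ is close to a glancing point. By Lemma~\ref{convex}, this geodesic ends on $S$ and shrinks to $q_0$ as $\alpha\to\infty$.

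Therefore there is a largest $\alpha_*$ for which $\gamma_*=\gamma^+_{\alpha_*}$ does not end on $S$ over the initial circle. By openness, it does not end on $S$ at all. By Lemma~\ref{convex}, $\Lambda=\omega(\gamma_*)$ contains no glancing point. So its projection $Z$ is a compact union of geodesics in $U$.

Consider the set of $\alpha>\alpha_*$ for which $\gamma^+_\alpha$ meets $Z$. It is closed in $(\alpha_*,\infty)$. It is also open, because distinct geodesics meet transversally. It omits all large $\alpha$, so it is empty. By transversality again, $\gamma_*$ does not meet $Z$. Since $\gamma_*$ accumulates on every geodesic of $\Lambda$, these geodesics have no transversal intersections or self-intersections.

The directions of $\Lambda$ lie in one of the four closed sectors between isotropic directions, so no two of them are opposite. Hence $\Lambda\to Z$ is a homeomorphism, and $Z$ carries a flow tangent to a continuous nonvanishing vector field. The Poincar\'e--Bendixson argument uses only transversal arcs and the Jordan curve theorem, so it applies to this flow. Both limit sets of each trajectory in $Z$ are therefore simple closed geodesics.

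Such a geodesic is not contractible in $U$, being transversal to a nonvanishing vector field taken in an adjacent sector. If $Z$ contained two of them, one would separate the other from $\gamma_*$. So there is exactly one, $C$, and $Z$ lies on one side of it. Any other trajectory in $Z$ would wind onto $C$ from the same side in both time directions. This contradicts the monotonicity of its intersections with a transversal arc. Thus $Z=C$.
\hfill\ebox

{\bf Example 3.2.}
Let $Q$ be a closed surface of positive Euclidean curvature in Minkowski space, with Euclidean unit normal $n$. Then $\Delta=2n_3^2-1$, so the Gauss map identifies $L$ with an annulus. On $\D$ the kernel of $g$ is spanned by the Euclidean gradient $v$ of $r_3|_Q$. Up to sign, $dn_3(v)$ is the value of the second fundamental form on $v$, which is nonzero. So all parabolic points are transverse, and they are convex by \cite[Remark 2.1]{R15}. Almost all outgoing geodesics return, yet every parabolic point emits a geodesic that winds onto a closed one. For the sphere \cite{R15} and the ellipsoid \cite{GKT}, this closed geodesic is the equator.
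\hfill\ebox

\end{document}
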